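\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{condition}[definition]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Perfect random quasi-periodic paths of stochastic differential equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feng, Qu and Zhao that a dissipative stochastic differential equation with quasi-periodic coefficients has a unique $L^p$-bounded random quasi-periodic path, which is perfect under further hypotheses. We derive all estimates from one maximal inequality, and we perfect the path by one averaging formula. The further hypotheses, polynomial growth of the drift and a large exponent $p$, turn out to be unnecessary. We also obtain the quasi-periodic measure and the unique ergodic invariant measure on the cylinder, without tightness or an ergodic theorem.
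\end{abstract}

\section{Introduction}

A quasi-periodic function with two periods is what one sees on reading a continuous function on the torus
$$\T=(\R/\tau_1\mathbb{Z})\times(\R/\tau_2\mathbb{Z})$$
along the line $t\mapsto[t]:=(t\bmod\tau_1,\ t\bmod\tau_2)$. Here $\tau_1,\tau_2>0$ and $\tau_1/\tau_2$ is irrational. For $h\in\T$ we abbreviate $h+[t]$ to $h+t$.

Such functions describe a system forced by two incommensurable cycles. If the system is also subject to noise, its trajectories can be expected to repeat themselves only after the noise has been shifted. For one period this idea is expressed by random periodic paths and periodic measures (\cite{ZZ09},\cite{FZ20}). Feng, Qu and Zhao \cite{FQZ} extended it to several periods and studied the equation
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t
\end{equation}
on $\R^d$, with $b(t,x)=\tilde b([t],x)$ and $\sigma(t,x)=\tilde\sigma([t],x)$. Let $u$ be its semi-flow and $\theta$ the Wiener shift. A random quasi-periodic path is a process $\varphi$ such that
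\begin{equation}\label{two}
u(t,s,\varphi(s,\omega),\omega)=\varphi(t,\omega)\quad(t\ge s),\qquad
\varphi(t,\theta_{-t}\omega)=\tilde\varphi([t],\omega)
\end{equation}
almost surely, for some random function $\tilde\varphi$ on $\T$. It is perfect if one null set serves for all times.

Suppose that $b$ is dissipative with constant $\alpha$, that $\sigma$ is $\beta$-Lipschitz, and that $\tilde b,\tilde\sigma$ are $\gamma$-H\"older on $\T$. The main theorem of \cite{FQZ}, Theorem 3.5 there, says that \eqref{SDE} has exactly one uniformly $L^p$-bounded random quasi-periodic path when $p\ge2$ and $\alpha>(p-1)\beta^2/2$. It also says that this path is perfect if, in addition,
\begin{equation}\label{extra}
|\tilde b(h,x)|\le l(1+|x|^\kappa)\ \text{ for some }l>0,\ \kappa\ge1,\qquad p\ge(4+2d)\kappa\vee\frac{2\kappa}{\gamma}.
\end{equation}
The proof uses a moment lemma, a contraction lemma and a continuity lemma in eight parts.

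Related results are known for other equations and other notions of recurrence. Quasi-periodic and almost periodic solutions in distribution are treated in \cite{CbL} and \cite{CgL}. Raynaud de Fitte \cite{RdF} gives a fixed point proof of almost periodicity after the shift for semilinear Lipschitz equations, with null sets that depend on time. Quasi-periodic measures are constructed under weaker dissipativity in \cite{FQZ23}, and for the Navier--Stokes equations in \cite{LL}. We know of no proof of the perfect statement other than that of \cite{FQZ}.

In this paper we prove the whole theorem, and we do not use \eqref{extra}. From \cite{FQZ} we keep the pull-back construction and the family of equations with coefficients $\tilde b(h+t,x)$, $\tilde\sigma(h+t,x)$, $h\in\T$. Two observations shorten the rest.

The first is that a solution which has not yet started may be regarded as resting at its initial point. A change of starting time is then a perturbation of the coefficients, just as a change of $h$ is. So a single maximal inequality gives the moment bound, the pull-back limit, uniqueness, the continuity of the semi-flow and the dependence on $h$. Time stays inside a supremum and increments in $t$ are never estimated, which is why the growth of $b$ plays no role. Continuity of the semi-flow concerns only bounded time intervals, where the inequality holds with every exponent, which is why $p$ need not be large.

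The second is that $\tilde\varphi$ should be defined first and $\varphi$ read off from it. If $f(h,\cdot)$ is a measurable version of the value at time $0$ of the bounded solution with phase $h$, we put
$$\tilde\varphi(h,\omega)=\lim_{k\to\infty}k\int_0^{1/k}f(h+r,\theta_r\omega)\,dr,\qquad
\varphi(t,\omega)=\tilde\varphi([t],\theta_t\omega).$$
The second identity in \eqref{two} then holds for every $t$ and $\omega$, and Fubini's theorem shows that $\varphi$ is indistinguishable from the continuous solution. In particular we do not have to reconcile separately chosen continuous modifications of $\varphi(t)$ and $\varphi(t)\circ\theta_{-t}$.

Both tools have a history. The maximal inequality is a variant of the stochastic Gronwall inequalities of Scheutzow \cite{S} and of Hudde, Hutzenthaler and Mazzonetto \cite[Theorem 1.1]{HHM}; we include a direct proof. Scheutzow and Schulze \cite{SS} used such an inequality and Kolmogorov's criterion to construct semi-flows of autonomous monotone equations. The averaging formula is a form of perfection by essential limits, which goes back to Walsh \cite{W} and is used for semi-flows in \cite{KS},\cite{LSV}. For the perfection of stationary solutions see \cite{ZhZ}. Our contribution is the arrangement that reduces the theorem to these two steps, and the removal of \eqref{extra}.

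Finally we lift the equation to the cylinder $\T\times\R^d$ and recover the theorems of \cite{FQZ} on quasi-periodic and invariant measures. The correspondence used there, between families of measures over the torus and measures on the cylinder, also appears in \cite{LL}. We do not discuss the results of \cite{FQZ} on densities or on the perfection of the lifted cocycle. As in \cite{FQZ}, we write everything for two periods.

\section{Random paths and entrance measures}

\subsection{The random path: existence and uniqueness}

Let $(\Omega,\F,P,(\theta_t)_{t\in\R})$ be a metric dynamical system, that is, $\theta$ is a jointly measurable flow preserving $P$. Let $W$ be a two-sided Brownian motion in $\R^n$ with $W_t\circ\theta_r=W_{t+r}-W_r$. We write $\F_s$ for the completed $\sigma$-field generated by the increments of $W$ up to time $s$. Versions of random variables are always chosen $\F$-measurable. The norm $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. Quasi-periodicity is not assumed in this section.

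\begin{condition}\label{diss}
The maps $b:\R\times\R^d\to\R^d$ and $\sigma:\R\times\R^d\to\R^{d\times n}$ are continuous, and there are $\alpha,\beta,M>0$ such that, for all $t,x,y$,
\begin{description}
\item[(1)] $(x-y)\cdot(b(t,x)-b(t,y))\le-\alpha|x-y|^2$;
\item[(2)] $\|\sigma(t,x)-\sigma(t,y)\|\le\beta|x-y|$;
\item[(3)] $|b(t,0)|+\|\sigma(t,0)\|\le M$.
\end{description}
\end{condition}

Besides basic It\^o calculus, the proofs of our theorems use two textbook results.
\begin{description}
\item[(E)] (\cite[Theorem 3.1.1]{PR}.) Under Condition \ref{diss}, for each $s\in\R$ and each $\F_s$-measurable $\xi$, equation \eqref{SDE} has a pathwise unique continuous adapted solution $X^{s,\xi}$ on $[s,\infty)$ with $X^{s,\xi}_s=\xi$.
\item[(K)] (Kolmogorov's criterion, \cite[Theorem I.2.1 and its proof]{RY}.) Let $Y$ be a random field on a compact cube $D\subset\R^N$ with values in a separable Banach space. Suppose that $\|Y(z)-Y(z')\|_q\le A|z-z'|^a$, where $0<a\le1$ and $aq>N$. Then $Y$ has a continuous modification, and this satisfies $\|\sup_{z,z'}|Y(z)-Y(z')|\|_q\le C(D,a,q)A$.
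\end{description}
Continuous modifications on overlapping cubes agree almost surely on the overlap, so (K) can be applied locally. The semi-flow $u$ of \eqref{SDE} will be the continuous version of $X_t^{s,x}$ constructed in Lemma \ref{flow}.

\begin{definition}\label{path}
A random path of \eqref{SDE} is a measurable adapted process $\varphi:\R\times\Omega\to\R^d$ such that $u(t,s,\varphi(s))=\varphi(t)$ a.s.\ whenever $t\ge s$. It is perfect if the exceptional set can be chosen independently of $t$ and $s$. It is uniformly $L^p$-bounded if $\sup_t\|\varphi(t)\|_p<\infty$.
\end{definition}

Adaptedness is the standing assumption on initial values in \cite{FQZ}, and the uniqueness proof there uses it. We return to it in Remark \ref{adapted}.

\begin{theorem}\label{thm:path}
Let Condition \ref{diss} hold, let $p\ge2$ and let $0<\lambda<\alpha-(p-1)\beta^2/2$. Then \eqref{SDE} has a uniformly $L^p$-bounded random path $\varphi$ that is continuous and perfect. With $C=C(p,\lambda,\alpha,\beta,M)$,
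\begin{equation}\label{attract}
\|\varphi(t)\|_p\le C,\qquad\|u(t,s,x)-\varphi(t)\|_p\le C(1+|x|)e^{-\lambda(t-s)}\quad(t\ge s).
\end{equation}
Any uniformly $L^p$-bounded random path is a modification of $\varphi$. If it is perfect, it is indistinguishable from $\varphi$.
\end{theorem}

We prepare the proof with two lemmas. In the first, $\lambda$ may be negative, so every exponent $q\ge2$ is allowed.

\begin{lemma}\label{max}
Let $q\ge2$ and $\lambda<\alpha-(q-1)\beta^2/2$. Let $Z$ be an It\^o process on $[s,T]$, with $dZ_t=B_t\,dt+S_t\,dW_t$, such that
\begin{equation}\label{hyp}
Z_t\cdot B_t\le-\alpha|Z_t|^2+\epsilon(t)|Z_t|,\qquad\|S_t\|\le\beta|Z_t|+\epsilon(t)
\end{equation}
for a bounded deterministic Borel function $\epsilon\ge0$. Then, with $C=C(q,\lambda,\alpha,\beta)$,
$$\Big\|\sup_{s\le t\le T}e^{\lambda t}|Z_t|\Big\|_q\le Ce^{\lambda s}\|Z_s\|_q+C\Big(\int_s^Te^{2\lambda t}\epsilon(t)^2\,dt\Big)^{1/2}.$$
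\end{lemma}

\begin{proof}
Choose $\nu>q$ with $\lambda<\alpha-(\nu-1)\beta^2/2$. The quadratic form
$$2(\lambda-\alpha)z^2+2\epsilon z+(\nu-1)(\beta z+\epsilon)^2$$
in $(z,\epsilon)$ has a negative coefficient of $z^2$. It is therefore at most $c\epsilon^2$ for some $c>0$. For $\delta>0$ put
$$V_t=\delta+e^{2\lambda t}|Z_t|^2+c\int_t^Te^{2\lambda v}\epsilon(v)^2\,dv.$$
Then $d\langle V\rangle_t\le4V_te^{2\lambda t}\|S_t\|^2dt$. By It\^o's formula and \eqref{hyp}, the drift of $V^{\nu/2}$ is at most
$$\frac\nu2V_t^{\nu/2-1}e^{2\lambda t}\Big(2\lambda|Z_t|^2+2Z_t\cdot B_t+(\nu-1)\|S_t\|^2-c\epsilon(t)^2\Big)\le0.$$
Thus $(V_t/V_s)^{\nu/2}$ is a positive local supermartingale starting at $1$, and hence a supermartingale. Its maximal inequality reads
$$P\Big(\sup_{s\le t\le T}V_t\ge aV_s\,\Big|\,\F_s\Big)\le a^{-\nu/2},\qquad a\ge1.$$
Integrating this tail gives $\E\sup_tV_t^{q/2}\le\frac{\nu}{\nu-q}\E V_s^{q/2}$. Take $q$-th roots and let $\delta\downarrow0$.
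\end{proof}

From now on we set $X_t^{s,x}=x$ for $t<s$, and we write $m(t,x)=|b(t,x)|+\|\sigma(t,x)\|$.

\begin{lemma}\label{flow}
Let Condition \ref{diss} hold and let $q,\lambda,C$ be as in Lemma \ref{max}. For $s'\le s\le T$, $x\in\R^d$ and $\F_s$-measurable $\xi,\eta$,
\begin{align}
\Big\|\sup_{s\le t\le T}e^{\lambda t}|X_t^{s,\xi}-X_t^{s,\eta}|\Big\|_q&\le Ce^{\lambda s}\|\xi-\eta\|_q,\label{A}\\
\Big\|\sup_{t\le T}e^{\lambda t}|X_t^{s',x}-X_t^{s,x}|\Big\|_q&\le C\Big(\int_{s'}^se^{2\lambda t}m(t,x)^2\,dt\Big)^{1/2}.\label{B}
\end{align}
Moreover, $X_t^{s,x}$ has a version $u(t,s,x)$ that is continuous in $(t,s,x)$. It satisfies $u(\cdot,s,\xi)=X^{s,\xi}$ a.s.\ on $[s,\infty)$ and, outside one null set,
\begin{equation}\label{semi}
u(t,s,u(s,r,x))=u(t,r,x)\quad\text{for all }r\le s\le t,\ x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
The difference of two solutions satisfies \eqref{hyp} with $\epsilon=0$. This gives \eqref{A}. Next let $Z=X^{s',x}-X^{s,x}$, which vanishes up to time $s'$. On $[s',s]$ it has coefficients $B_t=b(t,x+Z_t)$ and $S_t=\sigma(t,x+Z_t)$. Comparing them with $b(t,x)$ and $\sigma(t,x)$, we get \eqref{hyp} with $\epsilon(t)=m(t,x)$. After time $s$ we can take $\epsilon=0$. So Lemma \ref{max} on $[s',T]$ gives \eqref{B}.

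Now take $q>2(d+1)$ and any admissible $\lambda$. Since $m$ is locally bounded, \eqref{A} and \eqref{B} give
$$\Big\|\sup_{|t|\le T}|X_t^{s,x}-X_t^{s',x'}|\Big\|_q\le C_T\big(|x-x'|+|s-s'|^{1/2}\big)$$
for $|s|,|s'|,|x|,|x'|\le T$. Applying (K) to the $C([-T,T];\R^d)$-valued field $(s,x)\mapsto X^{s,x}$, for each integer $T$, we obtain $u$.

If $\xi$ takes countably many values, then $u(\cdot,s,\xi)$ solves \eqref{SDE} on $[s,\infty)$, so it equals $X^{s,\xi}$. A general $\xi$ is a uniform limit of such variables, and the equality passes to the limit by \eqref{A} and the continuity of $u$. Pathwise uniqueness now gives \eqref{semi} for rational arguments, and continuity gives it for all arguments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Existence. Take $q=p$ and $x=0$ in \eqref{B}. As $\lambda>0$ and $m(t,0)\le M$,
\begin{equation}\label{cauchy}
\Big\|\sup_{t\le T}e^{\lambda t}|u(t,s',0)-u(t,s,0)|\Big\|_p\le Ce^{\lambda s},\qquad s'\le s\le T.
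\end{equation}
These bounds are summable over $(s',s)=(-k-1,-k)$. Hence $u(\cdot,-k,0)$ converges almost surely, locally uniformly in time, to a continuous adapted process $\varphi$. Put $r=-k$ and $x=0$ in \eqref{semi} and let $k\to\infty$. This shows that $\varphi$ is a perfect random path.

Taking $s=T=t$ in \eqref{cauchy} and using Fatou's lemma, we get $\|\varphi(t)\|_p\le C$. The other bound in \eqref{attract} is \eqref{A} with $\xi=x$ and $\eta=\varphi(s)$.

Uniqueness. If $\psi$ is a uniformly $L^p$-bounded random path, then by \eqref{A}
$$\|\psi(t)-\varphi(t)\|_p\le Ce^{-\lambda(t-s)}\|\psi(s)-\varphi(s)\|_p\longrightarrow0\qquad(s\to-\infty).$$
If $\psi$ is perfect, then $\psi(t)=u(t,-k,\psi(-k))=u(t,-k,\varphi(-k))=\varphi(t)$ for all $k\in\mathbb{N}$ and $t\ge-k$, outside one null set.
\end{proof}

\begin{remark}\label{adapted}\rm
When $p\ge d$, and in particular under \eqref{extra}, uniqueness holds without adaptedness. Indeed, choose $q>p$ with $\lambda<\alpha-(q-1)\beta^2/2$. By \eqref{A} and (K),
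$$\Big\|\sup_{|x|\le R}|u(t,s,x)-u(t,s,0)|\Big\|_q\le C_Re^{-\lambda(t-s)}.$$
So if $\psi$ is uniformly $L^p$-bounded and $\psi(t)=u(t,s,\psi(s))$ a.s., then
$$P\big(|\psi(t)-u(t,s,0)|>\delta\big)\le R^{-p}\sup_r\|\psi(r)\|_p^p+(C_R/\delta)^qe^{-q\lambda(t-s)}.$$
Letting $s\to-\infty$ and then $R\to\infty$ gives $\psi(t)=\varphi(t)$ a.s.

In general adaptedness cannot be dropped. Let $\pi$ be the nearest point projection onto the closed unit ball, and take $b(x)=-\frac{d-1}{2}x$ and $\sigma(x)=I-\pi(x)\pi(x)^{\top}$. Then $\alpha=(d-1)/2$ and $\beta=2$, so the theorem applies with $p=2$ when $d\ge6$. On the unit sphere the equation is Stroock's equation $dX=(I-XX^{\top})\circ dW$ for spherical Brownian motion. Like any smooth equation on a compact manifold, it generates a flow of diffeomorphisms \cite[Section 4.8]{Ku}. Every point of the sphere therefore lies, at time $0$, on a bounded orbit defined for all times.
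\end{remark}

\subsection{The entrance measure: existence and uniqueness}

A family $(\mu_t)_{t\in\R}$ of probability measures on $\R^d$ is an entrance measure of \eqref{SDE} if
$$\mu_t=\int P(u(t,s,x)\in\cdot\,)\,\mu_s(dx)\qquad(t\ge s).$$
Let $\mathcal{M}^p$ be the class of families with $\sup_t\int|x|^p\mu_t(dx)<\infty$.

\begin{theorem}\label{thm:entr}
Under the hypotheses of Theorem \ref{thm:path}, the laws $\rho_t$ of $\varphi(t)$ form the only entrance measure in $\mathcal{M}^p$.
\end{theorem}

\begin{proof}
The field $u(t,s,\cdot)$ depends only on the increments of $W$ after time $s$, so it is independent of $\varphi(s)$. Hence $\rho$ is an entrance measure, and it lies in $\mathcal{M}^p$ by \eqref{attract}. Let $\mu\in\mathcal{M}^p$ be another entrance measure and let $g$ be bounded and $1$-Lipschitz. By \eqref{attract},
$$\Big|\int g\,d\mu_t-\int g\,d\rho_t\Big|\le Ce^{-\lambda(t-s)}\int(1+|x|)\,\mu_s(dx)\longrightarrow0\qquad(s\to-\infty).\qedhere$$
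\end{proof}

\section{Quasi-periodic paths, their laws and the invariant measure}

\subsection{The random quasi-periodic path: existence and uniqueness}

We identify functions on $\R^2$ with periods $\tau_1,\tau_2$ with functions on $\T$, and we write $|h-h'|$ for the flat distance on $\T$.

\begin{definition}\label{qp}
A random path $\varphi$ is quasi-periodic, with periods $\tau_1,\tau_2$, if there is a map $\tilde\varphi:\T\times\Omega\to\R^d$ such that $\varphi(t)\circ\theta_{-t}=\tilde\varphi([t])$ a.s.\ for every $t$. It is a perfect random quasi-periodic path if it is a perfect random path and this identity holds for all $t$ outside one null set.
\end{definition}

The next two conditions are Conditions 3.2 and 3.3 of \cite{FQZ}.

\begin{condition}\label{c1}
The coefficients of \eqref{SDE} are continuous, and $b(t,x)=\tilde b([t],x)$, $\sigma(t,x)=\tilde\sigma([t],x)$ for functions $\tilde b,\tilde\sigma$ on $\T\times\R^d$.
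\end{condition}

\begin{condition}\label{c2}
The functions $\tilde b,\tilde\sigma$ satisfy {\rm(1)--(3)} of Condition \ref{diss}, with $h\in\T$ in place of $t$. There are also $L>0$ and $0<\gamma\le1$ such that, for all $h,h',x$,
$$|\tilde b(h,x)-\tilde b(h',x)|+\|\tilde\sigma(h,x)-\tilde\sigma(h',x)\|\le L|h-h'|^\gamma.$$
\end{condition}

The points $[t]$ are dense in $\T$, so these conditions make $\tilde b$ and $\tilde\sigma$ jointly continuous. We can now state the main theorem.

\begin{theorem}\label{main}
Let Conditions \ref{c1} and \ref{c2} hold, and let $\alpha>(p-1)\beta^2/2$ for some $p\ge2$. Then \eqref{SDE} has a perfect random quasi-periodic path $\varphi$ that is uniformly $L^p$-bounded, and it is unique in the sense of Theorem \ref{thm:path}. The map $\tilde\varphi$ can be chosen jointly measurable, with
\begin{equation}\label{reg}
\|\tilde\varphi(h)-\tilde\varphi(h')\|_p\le C|h-h'|^\gamma.
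\end{equation}
If $p\gamma\ge2$, it can be chosen so that, in addition, $\tilde\varphi(\cdot,\omega)$ is continuous on $\T$ for almost every $\omega$.
\end{theorem}

\begin{proof}
Uniqueness is contained in Theorem \ref{thm:path}. For existence, fix $q>p$ and $\lambda>0$ with $\lambda<\alpha-(q-1)\beta^2/2$. For each $h\in\T$ the equation
\begin{equation}\label{SDEh}
dX_t=\tilde b(h+t,X_t)\,dt+\tilde\sigma(h+t,X_t)\,dW_t
\end{equation}
satisfies Condition \ref{diss} with the same constants. Let $K^h$ be its semi-flow, and let $\varphi^h$ be the continuous perfect random path given by Theorem \ref{thm:path} with exponent $q$. For $h=0$ the equation is \eqref{SDE}.

\emph{Step 1: dependence on $h$.} The process $Z=\varphi^h-\varphi^{h'}$ satisfies \eqref{hyp} with $\epsilon=L|h-h'|^\gamma$, and $\|Z_s\|_q$ is bounded in $s$. Apply Lemma \ref{max} on $[s,T]$ and let $s\to-\infty$. This gives
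\begin{equation}\label{holder}
\Big\|\sup_{|t|\le T}|\varphi^h(t)-\varphi^{h'}(t)|\Big\|_q\le C_T|h-h'|^\gamma.
\end{equation}
Since $W\circ\theta_r=W_{\cdot+r}-W_r$, the processes $K^h(\cdot+r,s+r,0)$ and $K^{h+r}(\cdot,s,0)\circ\theta_r$ solve the same equation, driven by $W\circ\theta_r$, with the same initial value. So they agree almost surely. Letting $s\to-\infty$ and using \eqref{attract}, we obtain, for each $h$ and $r$,
\begin{equation}\label{shift}
\varphi^h(r)=\varphi^{h+r}(0)\circ\theta_r\quad\text{a.s.}
\end{equation}

\emph{Step 2: perfection.} Choose a jointly measurable $f$ on $\T\times\Omega$ with $f(h)=\varphi^h(0)$ a.s.\ for each $h$. For example, let $h_k:\T\to\T$ be Borel maps with finite range and $|h_k(h)-h|\le2^{-k}$. By \eqref{holder}, $\varphi^{h_k(h)}(0)\to\varphi^h(0)$ a.s. We may take $f$ to be the limit where it exists and $0$ elsewhere. Define
\begin{equation}\label{avg}
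\tilde\varphi(h,\omega)=\lim_{k\to\infty}k\int_0^{1/k}f(h+r,\theta_r\omega)\,dr
\end{equation}
if the integrals exist for all large $k$ and the limit exists, and $\tilde\varphi(h,\omega)=0$ otherwise. This map is jointly measurable.

Fix $h$. By \eqref{shift}, for each $r$ we have
\begin{equation}\label{crude}
f(h+r,\theta_r\omega)=\varphi^h(r,\omega)
\end{equation}
for almost every $\omega$. By Fubini's theorem, for almost every $\omega$, \eqref{crude} holds for almost every $r$. For such an $\omega$ and for \emph{every} $t$, the continuity of $\varphi^h(\cdot,\omega)$ gives
\begin{equation}\label{perfect}
\tilde\varphi(h+t,\theta_t\omega)=\lim_{k\to\infty}k\int_t^{t+1/k}f(h+r,\theta_r\omega)\,dr=\varphi^h(t,\omega).
\end{equation}
Now set $\varphi(t,\omega)=\tilde\varphi([t],\theta_t\omega)$. Then $\varphi(t,\theta_{-t}\omega)=\tilde\varphi([t],\omega)$ for all $t$ and $\omega$. By \eqref{perfect} with $h=0$, $\varphi$ is indistinguishable from $\varphi^0$, so it is a uniformly $L^p$-bounded perfect random path. By \eqref{perfect} with $t=0$, $\tilde\varphi(h)=\varphi^h(0)$ a.s., so \eqref{reg} follows from \eqref{holder}.

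\emph{Step 3: continuity on the torus.} If $p\gamma\ge2$, then $q\gamma>2$. By \eqref{holder} and (K), we may choose the paths $\varphi^h$ so that $\varphi^h(t)$ is continuous in $(h,t)$. Carry out Step 2 with $f(h)=\varphi^h(0)$. Both sides of \eqref{crude} are now continuous in $h$, so for each $r$ one null set serves for all $h$. The null set given by Fubini's theorem is then also independent of $h$. Outside it, \eqref{perfect} gives $\tilde\varphi(h,\omega)=\varphi^h(0,\omega)$ for all $h$, and the right side is continuous in $h$.
\end{proof}

\begin{remark}\rm
Hypothesis \eqref{extra} implies $p\gamma\ge2$. So Theorem \ref{main} contains both parts of \cite[Theorem 3.5]{FQZ}, as well as the continuity of $\tilde\varphi$ stated in \cite[Lemma 3.7(vi)]{FQZ}. This regularity matters. The map $t\mapsto[t]$ is injective, so any random path would satisfy Definition \ref{qp} with $\tilde\varphi$ set to zero off the line. It is \eqref{reg} that makes $t\mapsto\varphi(t)\circ\theta_{-t}$ a quasi-periodic $L^p$-valued function in the classical sense.
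\end{remark}

\subsection{The quasi-periodic measure: existence and uniqueness}

An entrance measure $\rho$ is quasi-periodic if $\rho_t=\tilde\rho_{[t]}$ for some family $(\tilde\rho_h)_{h\in\T}$ of probability measures. In what follows $\tilde\rho_h$ is the law of $\tilde\varphi(h)$.

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, $\rho_t=\tilde\rho_{[t]}$ is the only quasi-periodic measure of \eqref{SDE} in $\mathcal{M}^p$. The map $h\mapsto\tilde\rho_h$ is weakly continuous.
\end{theorem}

\begin{proof}
Since $\theta_t$ preserves $P$, \eqref{perfect} shows that $\varphi^h(t)$ has law $\tilde\rho_{h+t}$. Take $h=0$ and apply Theorem \ref{thm:entr}. Continuity follows from \eqref{reg}.
\end{proof}

\subsection{Lifting and the invariant measure}

For bounded Borel functions $g$ on the cylinder $\T\times\R^d$, the lifted semigroup is
$$\tilde P_tg(h,x)=\E\,g\big(h+t,K^h(t,0,x)\big),\qquad t\ge0.$$
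By Lemma \ref{max} with $\epsilon=L|h-h'|^\gamma$, the map $(h,x)\mapsto K^h(t,0,x)$ is continuous into $L^2$. So $\tilde P_t$ is a Feller transition operator. Let $dh$ be normalised Lebesgue measure on $\T$.

\begin{theorem}
Let Conditions \ref{c1} and \ref{c2} hold, and let $\alpha>\beta^2/2$. Then
$$\bar\mu=\int_\T\delta_h\times\tilde\rho_h\,dh$$
is the only invariant probability measure of $(\tilde P_t)_{t\ge0}$, and it is ergodic.
\end{theorem}

\begin{proof}
Let $g$ be bounded and Lipschitz, and put $G(h)=\int g(h,x)\,\tilde\rho_h(dx)$. Then $\int g\,d\bar\mu=\int G\,dh$.

Existence. The variable $\varphi^h(0)$ has law $\tilde\rho_h$ and is independent of $K^h(t,0,\cdot)$. Therefore
$$\int\tilde P_tg\,d\bar\mu=\int_\T\E\,g(h+t,\varphi^h(t))\,dh=\int_\T G(h+t)\,dh=\int g\,d\bar\mu.$$

Uniqueness. Let $\mu$ be an invariant probability measure. Its marginal on $\T$ is invariant under $h\mapsto h+t$. So the Fourier coefficient of this marginal at $(k_1,k_2)$ is unchanged on multiplication by $e^{2\pi it(k_1/\tau_1+k_2/\tau_2)}$, for every $t\ge0$. It must vanish unless $k_1=k_2=0$, and the marginal is therefore $dh$. Consequently
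$$\int g\,d\mu-\int g\,d\bar\mu=\int\big(\tilde P_tg(h,x)-G(h+t)\big)\,\mu(dh,dx).$$
The integrand is bounded, and by \eqref{attract} for equation \eqref{SDEh} it tends to $0$ pointwise as $t\to\infty$. Hence $\mu=\bar\mu$.

Ergodicity. Suppose that $\tilde P_t1_A=1_A$ $\bar\mu$-a.e.\ for every $t$, and that $\bar\mu(A)>0$. Then $1_A\tilde P_tg=\tilde P_t(1_Ag)$ $\bar\mu$-a.e., so $\bar\mu(\,\cdot\mid A)$ is invariant. By uniqueness it equals $\bar\mu$, and so $\bar\mu(A)=1$.
\end{proof}

\end{document}
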